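# Smooth Schubert varieties in all Kac–Moody types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the smooth Schubert varieties in the full flag variety of an arbitrary complex Kac–Moody group. They correspond to staircase diagrams with labels from a short explicit list, so there are finitely many in each type. We then enumerate them in the affine types $\tilde B$, $\tilde C$ and $\tilde D$.

## 1. Results

Let $G$ be a Kac–Moody group over $\mathbb C$, with Weyl group $(W,S)$ and Dynkin graph $\Gamma$. Call $w\in W$ *smooth* if the Schubert variety $X(w)$ is smooth. We write $S(w)$, $D_L(w)$, $D_R(w)$ for the support and descent sets, and $u_J$ for the longest element of a finite $W_J$.

**Known results.** Haiman enumerated the smooth elements of type $A_n$. Their generating function is
$$A(t)=\frac{1-5t+4t^2+t\sqrt{1-4t}}{1-6t+8t^2-4t^3}.$$
Richmond and Slofstra classified the smooth elements in finite type and enumerated them in types $B,C,D$ [RS16, RS17]. Type $E$ is enumerated in [MS].

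In infinite type the following was known.

- Type $\tilde A$ is classified and enumerated [BC, RS18].
- Affine Grassmannians are treated in [BM, HR].
- A family of indefinite Coxeter groups is treated in [RS14].

The finite and $\tilde A$ classifications rest on the existence of Grassmannian Billey–Postnikov (BP) decompositions for rationally smooth elements. Gaetz and Gao [GG] showed that this existence fails in type $\tilde C_2$. I know of no earlier classification or enumeration for the families $\tilde B,\tilde C,\tilde D$.

**Definitions.** A *staircase diagram* [RS17] is a poset $\mathcal D$ of nonempty subsets of $S$, called blocks. With $\mathcal D_s=\{B:s\in B\}$, it satisfies:

1. blocks are connected, and $B\cup B'$ is connected if $B$ covers $B'$;
2. each $\mathcal D_s$ is a chain;
3. for adjacent $s,t$, the set $\mathcal D_s\cup\mathcal D_t$ is a chain in which $\mathcal D_s$ and $\mathcal D_t$ are intervals;
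4. each block is the minimum of some $\mathcal D_s$ and the maximum of some $\mathcal D_{s'}$.

Let $J_R(B)$ and $J_L(B)$ be the sets of vertices of $B$ that lie in a lower block and in a higher block, respectively.

A *brick* on $B$ is a smooth element with support $B$ that dominates, in Bruhat order, a reflection with support $B$. A *brick labelling* assigns to each block $B$ a brick $\lambda(B)$ on $B$ with $J_R(B)\subseteq D_R(\lambda(B))$ and $J_L(B)\subseteq D_L(\lambda(B))$. As in [RS17], put
$$\Lambda(\mathcal D,\lambda)=\prod_B\lambda(B)\,u_{J_R(B)},$$
with higher blocks to the left.

**Theorem 1.** For every Kac–Moody group, $\Lambda$ is a bijection from brick-labelled staircase diagrams on $\Gamma$ to smooth elements of $W$.

A *tapered path* is an induced path $1,\dots,n$ in $\Gamma$ such that $\langle\alpha_i,\alpha_{i+1}^\vee\rangle=-1$ for all $i$, and the numbers $r_i=-\langle\alpha_{i+1},\alpha_i^\vee\rangle$ are not all $1$. Thus $|\alpha_{i+1}|^2=r_i|\alpha_i|^2$. If $J=[2,n]$ has finite type, put
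$$E_n=s_n\cdots s_1\,u_J .$$
If moreover $J$ has type $C$ (that is, $n\ge3$ and $r_{n-1}=2$), put
$$E_k=s_k\cdots s_{n-1}s_ns_{n-1}\cdots s_1\,u_J\qquad(2\le k<n).$$
These elements and their inverses are called *exceptional*.

**Theorem 2.** The bricks are exactly the exceptional elements and the elements $u_B$ with $B$ connected of finite type.

**Corollary 3.**

(a) Every Kac–Moody full flag variety has finitely many smooth Schubert varieties.

(b) In simply-laced type, smooth elements correspond bijectively to staircase diagrams whose blocks have finite type. The varieties are iterated fibre bundles of generalized Grassmannians of finite type.

(c) Every smooth element has a complete BP decomposition, in the sense of [RS17], if and only if $\Gamma$ has no tapered path with $r_1\ge2$ and $[2,n]$ of multiply-laced finite type. Among affine types this fails only for $A_{2l}^{(2)}$ with $l\ge2$.

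Let $\tilde b_n,\tilde c_n,\tilde d_n$ count the smooth elements of types $B_n^{(1)},C_n^{(1)},D_n^{(1)}$. Let $d_2,d_3,\ldots=4,22,108,490,\ldots$ be the type $D_n$ numbers of [RS17]. Put
$$p_C=1-t-t^2+3t^3-t^4,\qquad p_D=4-15t+11t^2-2t^4.$$

**Theorem 4.** For $n\ge3$ we have $\tilde b_n=2d_{n+1}-3d_n+d_{n-1}-4$. Moreover,
$$\sum_{n\ge2}\tilde c_nt^{n+1}=\frac{p_C^2A(t)-1-t^2+11t^3-24t^4+22t^5-9t^6+t^7}{(1-t)^4},$$
$$\sum_{n\ge4}\tilde d_nt^{n+1}=\frac{p_D^2A(t)}{(1-t)^2}-\frac{16-104t+257t^2-241t^3+163t^4-420t^5+526t^6-209t^7+4t^8}{(1-t)^3}.$$

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| $\tilde b_n$ | | 150 | 674 | 2962 | 12942 | 56486 |
| $\tilde c_n$ | 27 | 131 | 582 | 2510 | 10770 | 46336 |
| $\tilde d_n$ | | | 801 | 3307 | 14117 | 61127 |

The method is to read the staircase diagram off the tangent space at the identity, and only then to prove that a BP decomposition exists. Rational smoothness is not treated.

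We use the following from [RS16, Theorem 3.3 and §4]. A parabolic decomposition $w=vu$, with $v\in W^K$ and $u\in W_K$, is *BP* if $S(v)\cap K\subseteq D_L(u)$. Equivalently, $u=\max([e,w]\cap W_K)$. In that case $X(w)$ is a locally trivial $X(u)$-bundle over $X^K(v)$. The base depends only on $v$ and $S(v)\cap K$.

## 2. Tangent spaces and patterns

Conventions follow [Ku]. For a positive real root $\beta$, let $f_\beta$ span $\mathfrak g_{-\beta}$. For a reduced word $t_1\cdots t_N$ of $w$, let $U_w\subseteq U(\mathfrak n^-)$ be the span of the monomials $f_{t_1}^{a_1}\cdots f_{t_N}^{a_N}$.

The Demazure modules are $U_wv_\mu$, and they are dual to the sections of line bundles on $X(w)$ [Ku, Ch. VIII]. Letting $\mu$ grow identifies $U_w$ with the graded dual of the coordinate ring of the standard chart at $e$. Taking primitive elements gives Polo's description of the tangent space:
$$T_eX(w)=\mathfrak n^-\cap U_w.$$
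Smoothness can be tested at $e$, so $w$ is smooth if and only if $w^{-1}$ is.

From now on $w$ is smooth, and $R=\{\beta>0\text{ real}:s_\beta\le w\}$. The $T$-curves through a fixed point $x\le w$ join it to the points $s_\beta x\le w$. By Deodhar's inequality there are at least $\ell(w)$ of them [Ca], so their tangent lines give a basis of $T_xX(w)$. In particular
$$\mathfrak n^-\cap U_w=\bigoplus_{\beta\in R}\mathfrak g_{-\beta},\qquad |R|=\ell(w).\tag{1}$$
This space is a $\mathfrak b$-submodule of $\mathfrak g/\mathfrak b$. Therefore
$$\beta\in R\setminus\{\alpha_t\},\quad 0\le k\le\langle\beta,\alpha_t^\vee\rangle\quad\Longrightarrow\quad\beta-k\alpha_t\in R.\tag{2}$$

A *frame* is a linearly independent list of positive real roots such that every positive root in its span is a nonnegative combination of the list. For example, a list is a frame if the support of each member has a vertex outside the supports of the others.

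A frame is a simple system for the real roots in its span. It gives a Kac–Moody algebra $\mathfrak g'$, whose Chevalley generators map to root vectors of $\mathfrak g$, and a Weyl group $W'\subseteq W$. Bruhat relations in $W'$ hold in $W$ [Dy]. In words, we use the same letter for a frame root and its reflection.

The next lemma uses the torus-fixed-point view of patterns due to Billey and Braden [BB]. Compare [HLL, Proposition 3.1] in finite type.

**Lemma 2.1.** The set $[e,w]\cap W'$ is a Bruhat interval $[e,w']$ of $W'$, and $U'_{w'}$ maps into $U_w$. If $\mathfrak g'$ is symmetrizable, or the frame consists of simple roots, then $w'$ is smooth.

*Proof.* Take the subtorus on which the frame vanishes, and let $Y$ be the component through $e$ of its fixed locus in $X(w)$. Then $Y$ is smooth and projective. Its tangent spaces at $T$-fixed points are spanned by the $T$-curves whose roots lie in the span of the frame.

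By Białynicki-Birula's theorem, $e$ is the only fixed point of $Y$ with no descending curve, and exactly one fixed point $w'$ has no ascending curve. Hence $Y^T=[e,w]\cap W'=[e,w']$ and $\dim Y=\ell'(w')$.

For dominant $\mu$ we have $U'_{w'}v_\mu=U(\mathfrak n'^+)v_{w'\mu}\subseteq U_wv_\mu$. This proves the second claim.

Under the last hypothesis, $\mathfrak n'^-\to\mathfrak n^-$ is injective (by the Gabber–Kac theorem in the symmetrizable case). So the tangent space of the Schubert variety of $w'$ embeds in $T_eY$, and $w'$ is smooth. ∎

We call $w'$ the *pattern* of the frame. The pattern of the simple roots in $K\subseteq S$ is written $w|K$. Write $\beta\lhd\gamma$ for $s_\beta s_\gamma\le w$.

**Lemma 2.2.** Let $(\beta,\gamma)$ be a frame contained in $R$.

(a) At least one of $\beta\lhd\gamma$ and $\gamma\lhd\beta$ holds.

(b) If $\beta,\gamma$ are not orthogonal, both hold if and only if $\beta+\gamma\in R$.

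(c) We have $\beta\lhd\gamma$ if and only if $f_\beta f_\gamma\in U_w$.

*Proof.* The pattern dominates both generators, which gives (a). Lemma 2.1 gives "only if" in (c).

Suppose the roots are not orthogonal. If $f_\beta f_\gamma$ and $f_\gamma f_\beta$ both lie in $U_w$, then so does their nonzero difference, and $\beta+\gamma\in R$ by (1). If $\beta+\gamma\in R$, then $s_{\beta+\gamma}$ dominates both products in the dihedral group $W'$. Together with (a), this proves (b) and (c). ∎

A *path* is a sequence of distinct vertices in which consecutive vertices are adjacent. We identify it with its product in $W$, which has a unique reduced word. We need the following fact.

> **(P)** A product of distinct simple reflections is $\le w$ if and only if every path occurring as a subword of it is $\le w$.

To see this, embed the letters one at a time in a reduced word of $w$, each at its first occurrence after all its previously placed neighbours. Each chosen position is then the end of the leftmost embedding of some path subword.

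Put $\alpha_F=\sum_{t\in F}\alpha_t$, and call $F\subseteq S$ *full* if $\alpha_F\in R$. We abbreviate $\alpha_F$ to $F$ in subscripts and in the relation $\lhd$.

**Lemma 2.3.**

(a) A set $F$ is full if and only if it induces a tree and every path in $F$ is $\le w$. In particular, connected subsets of full sets are full.

(b) The support of every $\beta\in R$ is full.

(c) For disjoint full sets, $F\lhd F'$ if and only if every path running first through $F$ and then through $F'$ is $\le w$. In particular, $\lhd$ passes to connected subsets.

*Proof.* (a) Suppose $\alpha_F$ is real and $|F|>1$. Some simple reflection lowers its height, and this reflection must remove a leaf of $F$. By induction $F$ is a tree.

For a tree, bracketing in the leaves one at a time gives a signed sum of the monomials of all Coxeter elements of $W_F$. These monomials are independent, and those $\le w$ span the corresponding weight space of $U_w$. Now apply (1) and (P).

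(b) We show by induction on height that $\mathfrak n^-\cap U_{s_\beta}$ has a nonzero vector of weight $-\alpha_{\operatorname{supp}\beta}$. Write $\beta=t\beta'$ with $\beta'$ lower, so that $s_\beta=ts_{\beta'}t$ is reduced. Let $\xi$ be the vector for $\beta'$. Keep $\xi$ if $t\in\operatorname{supp}\beta'$, and otherwise take $[f_t,\xi]\ne0$. Now apply (1).

(c) Expand $f_Ff_{F'}$ as in (a), and apply Lemma 2.2(c) and (P). ∎

**Lemma 2.4.** Let $(x,y,z)$ be a frame with $x+y\in R$ and $y+z\in R$.

(a) $x+z\notin R$.

(b) $(x+y)\lhd z$ if and only if $x\lhd(y+z)$.

*Proof.* By Lemmas 2.1 and 2.2(c), $(x+y)\lhd z$ is equivalent to $xyz,\,yxz\le w'$. The other relations of this shape have similar descriptions.

(a) Suppose $x+z\in R$. Then the diagram of the frame is a triangle, so $x+y+z$ is not real. By Lemma 2.2, each letter has exactly one of two properties: it can precede both orders of the other two letters, or it can follow both.

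By symmetry we may assume that $x$ and $y$ have the first property. Then $xzy,\,yzx\le w'$. In a reduced word of $w'$, the first $z$ is followed by both $x$ and $y$. So $zxy\le w'$ or $zyx\le w'$. This gives $y$ or $x$ the second property, a contradiction.

(b) If $x$ and $z$ commute, then by (P) both conditions say that $xyz\le w'$. Otherwise, by (a), exactly one of $xz$ and $zx$ is $\le w'$. By Lemma 2.2(a), both conditions hold in the first case, and both fail in the second. ∎

## 3. Ordering the blocks

The *blocks of $w$* are its maximal full sets. Two sets *touch* if they intersect or are adjacent. A *neighbour* of a block $B$ is a vertex $q\in S(w)\setminus B$ adjacent to $B$.

By Lemma 2.2, exactly one of $q\lhd B$ and $B\lhd q$ holds. We call $q$ a *left* or *right* neighbour accordingly. Each statement below has a mirror image, obtained by inverting $w$.

**Lemma 3.1.** No full set contains both a left and a right neighbour of $B$.

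*Proof.* Let $P$ be a full path from a left neighbour $q$ to a right neighbour $q'$. Since $B$ is maximal, $B\not\subseteq P$. So $(\alpha_B,\alpha_q,\alpha_{P\setminus q})$ is a frame. In its Weyl group $s_Bs_P\ge s_Bq$, so $B\lhd P$ fails. Symmetrically $P\lhd B$ fails. This contradicts Lemma 2.2(a). ∎

**Lemma 3.2.** Let $F$ be a full set containing no left neighbour of $B$. Then $K\lhd F$ for every connected $K\subseteq B\setminus F$.

*Proof.* Induct on $|F|$. If $F\cap B=\emptyset$, then $B\lhd F$ by Lemmas 2.2(a) and 2.3(c), and we are done.

Otherwise, enlarge $K$ to a component of $B\setminus F$. It is adjacent to a component $C$ of $F\cap B$. Let $F_j$ be the components of $F\setminus C$. By induction $(K\cup C)\lhd F_j$, so $K\lhd(C\cup F_j)$ by Lemma 2.4(b).

Suppose $K$ is adjacent to no $F_j$. Then each path through $K$ and then $F$ meets at most one $F_j$. Hence $K\lhd F$.

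Suppose $K$ is adjacent to some $F_j$. Then $K\cup C\cup F_j$ contains a cycle and is not full. So $(C\cup F_j)\lhd K$ fails. Hence $F\lhd K$ fails, and again $K\lhd F$. ∎

For distinct touching blocks, write $B\succ B'$ if $B'$ contains a right neighbour of $B$. By Lemmas 3.1 and 3.2 and their mirrors, exactly one of $B\succ B'$ and $B'\succ B$ holds. Moreover,
$$B\succ B'\ \Longrightarrow\ K\lhd K'\ \text{ for disjoint connected }K\subseteq B,\ K'\subseteq B'.\tag{3}$$

**Lemma 3.3.** The relation $\succ$ has no cycles.

*Proof.* Consider a frame of disjoint full sets and a reduced word of its pattern. If $F'\lhd F$ fails, then every occurrence of $s_F$ precedes every occurrence of $s_{F'}$. We then say that $F$ *strictly precedes* $F'$.

Take a shortest cycle $B_1\succ\cdots\succ B_m\succ B_1$. Then $m\ge3$.

*Case $m\ge4$.* Only consecutive blocks touch, since a chord would give a shorter cycle. Choose a shortest closed walk made of nonempty walks in $B_1,\dots,B_m$, in this order. Their vertex sets $F_i$ are disjoint and full, and $F_i\lhd F_{i+1}$ by (3).

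Strict precedence cannot be cyclic, so some $F_i\cup F_{i+1}$ is full. Let $B^*$ be a block containing it. The set $F_i$ is adjacent to $B_{i+1}$, so it is not contained in $B_{i-1}$. It therefore contains a right neighbour of $B_{i-1}$, and $B_{i-1}\succ B^*$. Similarly $B^*\succ B_{i+2}$. This shortens the cycle, a contradiction.

*Case $m=3$.* We first show that $B_1\setminus B_2$ and $B_3\setminus B_2$ do not touch. Suppose that a component of the first touches a component $F_3$ of the second. The former contains a left neighbour of $B_2$, which lies outside $B_3$ by Lemma 3.1. Starting from that neighbour, take a path $F_1\subseteq B_1\setminus B_2$ up to the first vertex adjacent to $F_3$.

Then $F_1$ strictly precedes $B_2$, and $B_2$ strictly precedes $F_3$. Since $F_1$ and $F_3$ are adjacent, $F_3\lhd F_1$ fails. This contradicts (3).

By cyclic symmetry, all pairwise intersections equal $Z=B_1\cap B_2\cap B_3$. Also $Z\neq\emptyset$, and the sets $B_i\setminus Z$ are pairwise nonadjacent. Choose $q_1\in B_1\setminus Z$ and $q_3\in B_3\setminus Z$ adjacent to the same component of $Z$. They are joined by an induced path $q_1Pq_3$ with $P\subseteq Z$.

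Strict precedence gives $q_1s_{B_2}q_3\le w$. By Lemma 2.1, $f_{q_1}f_{B_2}f_{q_3}\in U_w$, so $q_1Pq_3\le w$. The reversed path is $\le w$ because $q_3\lhd B_1$. So this path is full, contradicting Lemma 3.1 for $B_2$. ∎

Thus $\succ$ generates a partial order. List the blocks linearly, with higher blocks first.

**Lemma 3.4.** Let $K$ be the union of the blocks listed after $B$. Each component $C$ of $B\cap K$ lies in one of those blocks. In particular $B\not\subseteq K$.

*Proof.* Let $B'$ be the first of those blocks that meets $C$. If $C\not\subseteq B'$, then $C$ contains a left neighbour $t$ of $B'$. Some block after $B$ contains $t$. That block is higher than $B'$ and meets $C$, a contradiction. ∎

The blocks of $w$ therefore form a staircase diagram $\mathcal D(w)$. Axioms 1 and 2 are clear. Axiom 3 holds because no neighbour is both left and right. Axiom 4 follows from Lemma 3.4 and its mirror.

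## 4. Proof of Theorem 1

**Proposition 4.1.** Let $B$ be the first block and $K$ the union of the others. The parabolic decomposition $w=vu$ with respect to $K$ is BP, and $S(v)=B$.

*Proof.* **Step 1.** *For $p\in B\setminus K$, every path $\le w$ ending at $p$ lies in $B$.*

Otherwise take a shortest such path starting at some $q\notin B$. It is induced, and its other vertices lie in $B$. All neighbours of $B$ are right neighbours, so the reversed path is also $\le w$. The path is therefore full. This puts $p$ in a second block, a contradiction.

In a reduced word, every letter begins a path subword that ends at a right descent. Hence $S(v)\subseteq B$. For the same reason, $\omega_p-x\omega_p$ is supported on $B$ for every $x\le w$. Conversely, every path in $B$ ending at $p$ lies in $W^K$ and is $\le w$, so it is $\le v$. Thus $S(v)=B$.

**Step 2.** *Let $\beta\in R$ have support not contained in $K$. Let $\gamma=\alpha_{B'}$ for a block $B'\ne B$. Then $\beta\lhd\gamma$.*

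The support of $\beta$ contains some $p\in B\setminus K$, and it lies in $B$ by Lemma 2.3(b). So $(\beta,\gamma)$ is a frame. If $\beta\lhd\gamma$ fails, then the roots are not orthogonal and $s_\gamma s_\beta\le w$. But $\omega_p-s_\gamma s_\beta\omega_p$ is a positive multiple of $s_\gamma\beta$, whose support contains $B'$. This contradicts Step 1.

**Step 3.** Let $Y=X(w|K)$ be the fibre of $\pi:X(w)\to G/P_K$ over the base point. It is smooth. Let $N$ be its normal bundle.

At a fixed point $x$, the differential $d\pi$ maps $N_x$ isomorphically onto the sum of those $\mathfrak g_{-\beta}$ with $\operatorname{supp}\beta\not\subseteq K$ and $s_\beta x\le w$. The degeneracy locus is closed and $T$-stable and has no fixed point, so it is empty. Thus $N$ is a subbundle of a trivial bundle, and it defines a $T$-equivariant map $g$ from $Y$ to a Grassmannian.

By Step 2, $g(s_\gamma)=g(e)$. So $g$ contracts the $T$-curve from $e$ to $s_\gamma$. The class of this curve is $\gamma^\vee$, a positive combination of the classes $\alpha_t^\vee$ with $t\in B'$. Since $g^*\mathcal O(1)$ is nef, it has degree zero on each of those classes. As $B'$ varies, the classes span $H_2(Y)$. Hence $g$ is constant and $N$ is trivial.

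Since $Y$ is rational, $H^1(Y,N)=0$. By Kodaira's theorem [Ko], the deformations of $Y$ fill an open subset of $X(w)$. The pullback under $\pi$ of an ample class is numerically trivial on each deformation, so $\pi$ contracts each one.

The general fibre therefore has dimension $\ell(u)\ge\ell(w|K)$. Hence $u=w|K$, which is the BP condition. ∎

**Surjectivity.** Label $\mathcal D(w)$ by the bricks $\lambda(B)=w|B$. For the first block, Proposition 4.1 gives $w|B=vu_{B\cap K}$. By Lemma 3.4, $\mathcal D(w|K)=\mathcal D(w)\setminus\{B\}$. By induction, $w=\Lambda(\mathcal D(w),\lambda)$ and the conditions on $J_R$ hold. The conditions on $J_L$ follow by inverting $w$.

**Smoothness and injectivity.** A brick dominates all paths in its support. So a brick labelling is a labelling in the sense of [RS17, §3].

Let $B$ be a maximal block, $K$ the union of the others, and $J=B\cap K$. Let $w_1$ be the element of the diagram with $B$ removed, and put $v=\lambda(B)u_J$. It is shown in [RS17, §3] that $w=\Lambda(\mathcal D,\lambda)=vw_1$ is BP. Since $\lambda(B)=vu_J$ is smooth, $X^K(v)$ is smooth. By induction, $w$ is smooth.

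We have $w|B=\lambda(B)$, $w|K=w_1$ and $w|J=u_J$. So the number of roots of $R$ supported in $B$ or in $K$ is
$$\ell(\lambda(B))+\ell(w_1)-\ell(u_J)=\ell(w).$$
By (1), these are all the roots of $R$. Inductively, the blocks of $w$ are those of $\mathcal D$, and the labels are the restrictions of $w$.

Finally, $u_Jq\le w_1$ for every $q\in K\setminus B$, so $\lambda(B)q\le w$. Thus all neighbours of $B$ are right neighbours, and $w$ determines the order too. ∎

## 5. Proof of Theorem 2

Write $E_k=vu_J$. The interval below $v$ in $W^J$ is the chain of suffixes of $v$. Each step in this chain subtracts a single simple root from the weight obtained from $\omega_1$. By Chevalley's formula $X^J(v)$ has degree one, so it is a projective space. Hence $E_k$ is smooth, and it is a brick by Lemma 2.3(a).

The only right non-descent of $E_k$ is $1$. Its left non-descents are the $t$ with $\langle v\omega_1,\alpha_t^\vee\rangle>0$. These are
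$$\text{the }t<k\text{ with }r_t\ge2,\quad\text{together with }k-1\text{ if }k<n.\tag{4}$$
Since $s_1$ occurs once in $E_k$, every root in its set $R$ has $\alpha_1$-coefficient at most $1$.

**Finite type.** By [RS16, Theorem 3.6], a brick of finite type and rank at least two has a Grassmannian BP decomposition $vu$. The brick dominates all paths, so $v$ has full support and $u$ is a longest element.

By [RS16, Theorem 3.8], the number of non-maximal smooth choices is $1$, $2n-3$, $2$, $1$ in types $B_n$, $C_n$, $F_4$, $G_2$, and zero otherwise. By (4), the exceptional elements give this many different pairs of descent sets. So Theorem 2 holds in finite type, and we use this freely.

**General setup.** Let $w$ be any brick on $S$. Then $\Gamma$ is a tree, so it is symmetrizable and all patterns are smooth. If the sum of a frame lies in $R$, its pattern is a brick. Every root of $R$ has positive norm $|\cdot|^2$.

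Removing leaves as in Lemma 2.3(a) shows two further things. Root lengths weakly increase away from some shortest vertex. Also $|\alpha_F|=\min_{t\in F}|\alpha_t|$ for connected $F$.

**Lemma 5.1.** Suppose $\Gamma$ is a star with centre $c$ and leaves $x_1,x_2,x_3$, none shorter than $c$. Then $\eta=2c+x_1+x_2+x_3\in R$, and $\Gamma$ is simply laced.

*Proof.* Consider the three lists
$$(c,\ x_1,\ c+x_2+x_3),\qquad(c+x_1,\ x_2,\ c+x_3),\qquad(c+x_1+x_2,\ x_3,\ c).$$
They are frames. For the first and last, use the following fact, seen by applying $s_{x_i}$: in a positive root other than $x_i$, the coefficient of $c$ is at least that of $x_i$.

Lemma 2.4(b), applied three times, shows that $c\lhd(\eta-c)$ if and only if $(\eta-c)\lhd c$. So $\eta\in R$ by Lemma 2.2. If $|c|^2=1$, then $|\eta|^2=4-\sum|x_i|^2$. This forces every $|x_i|^2=1$. ∎

**Lemma 5.2.** There is no brick on a path $p,c,q$ in which both $p$ and $q$ are longer than $c$.

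*Proof.* As above, $(c,p+c+q)$ and $(p+c,c+q)$ are frames. After inverting $w$ and exchanging $p$ and $q$ if necessary, Lemma 2.2(a) gives $cpqcpq\le w$ and $pcpqcq\le w$. Both words are reduced.

Hence $cqc\cdot p\le w$ and $p\cdot cqc\le w$, so $p+s_cq\in R$. If $c,p,q$ have norms $1,a,b$, this root has norm $a+b-ab\le0$. This is a contradiction. ∎

### Simply-laced trees

No vertex $c$ has four neighbours $x_0,\dots,x_3$. Otherwise, by Lemma 5.1, the frame $(x_0,\ c+x_1,\ c+x_2+x_3)$ would contradict Lemma 2.4(a).

Every positive real root is either some $\alpha_F$ or the highest root of a frame of type $D_4$. To see this, raise roots by simple reflections $t$. There are two cases.

- Raising $\alpha_F$ gives $\alpha_{F\cup t}$, or $\alpha_F+\alpha_t$ with $t$ trivalent in $F$. In the latter case, the frame consists of $t$ and the three components of $F\setminus t$.
- If $t$ raises the highest root of a frame, then $\alpha_t$ is outside its span. So $t$ maps the frame to a frame.

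By Lemma 5.1 and induction on height, $R$ contains every positive real root. So $W$ is finite and $w=u_S$.

### Reduction to tapered paths

Suppose $\Gamma$ is not simply laced. Apply Lemmas 5.1 and 5.2 to frames consisting of a connected set and some of its neighbours.

By Lemma 5.2, the vertices that are not shortest form a single path, attached at one end. By Lemma 5.1, the shortest vertices form a path ending at the point of attachment. So $\Gamma$ is a tapered path $1,\dots,n$.

We induct on $n$, and we may assume $W$ is infinite. Put $J=[2,n]$ and $r=r_1$.

### Step 1: $w|J=u_J$

This is already proved if $J$ is simply laced. Otherwise let $j\ge2$ be least with $r_j\ge2$. Take the frame
$$p=\alpha_1,\qquad c=\alpha_{[2,j]},\qquad q=\alpha_{j+1}.\tag{5}$$
By Lemma 2.2(a) for $(p+c,c+q)$, the reduced word $cpcqcq$ or its reverse is $\le w'$. So $cqc\le w'$, and $q+r_jc\in R$. This root has $\alpha_2$-coefficient at least $2$, so $w|J$ is not exceptional. By induction, $w|J=u_J$.

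Thus $J$ has finite type. Let $v$ be the minimal representative of $wW_J$. Let $\nu\ge n$ be the number of roots of $R$ that involve $\alpha_1$. By (1),
$$\ell(v)\ge\nu,\quad\text{with equality if and only if }w=vu_J.\tag{6}$$
The same holds for $w^{-1}$ and its minimal representative $v^*$.

### Step 2: if $r\ge2$, then $s_1s_2s_1\not\le w$

Suppose $s_1s_2s_1\le w$. By (2), $2\alpha_1+\alpha_2\in R$. Its norm is $(4-r)|\alpha_1|^2$, so $r\le3$. Since $W$ is infinite, $n\ge3$.

If $r=3$, take $(p,c,q)=(\alpha_1,\alpha_2,\alpha_3)$. If $r=2$, then $J$ is multiply laced and we take the frame (5). In that case $w|[1,j]$ is the longest element of type $B_j$.

In both cases $pcp$, $pcq$ and $qcp$ are $\le w'$. Taking leftmost and rightmost embeddings gives $pcpq\le w'$ and $qpcp\le w'$. Hence $rp+c+q\in R$.

*Case $r=3$.* The pattern of the $G_2$ frame $(p,c+q)$ must be its longest element. So $3p+2c+2q\in R$, and then $3p+2c+q\in R$ by (2). This root has norm $(3-3r_2)|p|^2\le0$, a contradiction.

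*Case $r=2$.* Work in the rank three pattern. There $\nu\ge5$, because $R$ contains
$$p,\quad p+c,\quad 2p+c,\quad p+c+q,\quad 2p+c+q.$$
The minimal coset representatives not above $cqcp$ are $e$, $p$, $cp$, $pcp$, $qcp$ and $pqcp$. So (6) gives $cqcp\le w'$, and likewise $pcqc\le w'$. Hence $p+r_jc+q\in R$.

If $r_j=3$, then (2) puts $p+2c+q$ in $R$. This root has negative norm, a contradiction.

If $r_j=2$, then $\nu\ge6$. The root $\delta=2p+2c+q$ has norm zero. By (2), $4p+2c+q\notin R$, which means $pcqcp\not\le w'$. The only minimal representative of length at least $6$ that is not above $pcqcp$ is $qcq\cdot pcp$.

So (6), applied to $w'$ and its inverse, gives both orders of the frame $(c+q,2p+c)$. Hence $\delta\in R$, a contradiction.

Consequently, if $r\ge2$, then $s_1$ occurs exactly once in each reduced word of $w$.

### Step 3: $J$ of type $A$ or $C$

Here $r\ge2$, since $W$ is infinite. So $v=ys_1$ and $v^*=y^*s_1$. The elements $y$ and $y^*$ are suffixes of $s_n\cdots s_2$ in type $A$, or of $s_2\cdots s_n\cdots s_2$ in type $C$. After inverting $w$ if necessary, assume $\ell(y)\le\ell(y^*)$.

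Since $s_1$ occurs once, $xs_1x^{-1}\le w$ for each suffix $x$ of $y$. So $\nu\ge\ell(v)$. By (6), $w=vu_J$, which is exceptional.

### Step 4: the remaining types of $J$

Now $J$ has type $B_{n-1}$ with $n\ge4$, or $F_4$, or $G_2$. Let $(j,j+1)$ be its multiple edge, and put $x=s_js_{j+1}s_j\cdots s_1$.

The weight $s_i\cdots s_1\omega_1$ pairs positively only with $\alpha_{i+1}^\vee$ and with those $\alpha_t^\vee$, $t<i$, for which $r_t\ge2$. So by Step 2, either $v=s_n\cdots s_1$ or $v\ge x$. In the first case $w=E_n$ by (6). The same applies to $w^{-1}$.

It remains to rule out that both $x\le w$ and $x^{-1}\le w$. Suppose they are, and put
$$p=\alpha_{[1,j-1]},\qquad c=\alpha_j,\qquad q=\alpha_{j+1},\qquad d=\alpha_{j+2}\ \text{ (if it exists).}$$
Lemma 2.3(a) for the frame $(\alpha_1,\dots,\alpha_{j-1},s_cq)$ gives $p+r_jc+q\in R$. By (2), $\beta=p+2c+q\in R$.

*Suppose $J=G_2$.* Then $|\beta|^2=|p|^2-|c|^2\le0$, a contradiction.

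*Suppose $J\ne G_2$ and $r\ge2$.* Put $\beta'=p+c+q+d$, and normalize $|p|^2=1$. Then $|\beta|^2=|\beta'|^2=1$ and $2(\beta,\beta')=2-3r$.

Any root in their span is an integer combination of them. A combination with mixed signs has norm at least $3r$, whereas all roots have norm at most $2r$. So $(\beta,\beta')$ is a frame, and one product of the two reflections is $\le w$.

Either product moves $\omega_1$ by a vector with $\alpha_1$-coefficient $3r$. This is impossible, because $s_1$ occurs only once in $w$.

*Suppose $J\ne G_2$ and $r=1$.* The frame $(p,c,q,d)$ has type $F_4$. Its pattern dominates $s_\beta$, so it is not exceptional and is therefore the longest element.

If $J=F_4$, then $2p+3c+2q+d\in R$. By (2), $R$ then contains $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4+\alpha_5$, which has norm zero.

If $J=B_{n-1}$, then $n\ge5$. The pattern of the $B_4$ frame $(\alpha_1+\alpha_2,\alpha_3,\alpha_4,\alpha_5)$ is its longest element, because $2(\alpha_1+\alpha_2)+\alpha_3\in R$. Now consider
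$$(\alpha_5,\quad 2\alpha_2+\alpha_3+\alpha_4,\quad 2\alpha_1+2\alpha_2+2\alpha_3+\alpha_4).$$
This is a frame of type $A_2^{(1)}$ in $F_4^{(1)}$. Its three pairwise sums are roots of $J$, of the $B_4$ frame and of the $F_4$ frame. So all three lie in $R$, contradicting Lemma 2.4(a).

This proves Theorem 2. ∎

### Proof of Corollary 3

Part (a) and the bijection in (b) follow at once from Theorems 1 and 2.

A brick with at most one right non-descent is maximal or nearly-maximal in the sense of [RS17]. If all labels have this property, then [RS17, Theorem 5.1] gives a complete BP decomposition. This finishes (b).

By (4), all bricks have this property unless $\Gamma$ contains a path as in (c). On such a path, $E_n^{-1}$ has two right non-descents. A brick with a Grassmannian BP decomposition has at most one, as seen in the finite type argument. This proves (c). ∎

In type $A_4^{(2)}$, the brick $E_3^{-1}$ is the Coxeter group element found by Gaetz and Gao. So for that Cartan matrix their rationally smooth counterexample is in fact smooth.

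## 6. Proof of Theorem 4

### Type $\tilde B_n$

The underlying graph is that of $D_{n+1}$, with a short leaf $g$. Each staircase diagram has exactly one brick labelling, with two exceptions.

- The diagram $\{S\}$ has none.
- A diagram has two if $g$ lies in exactly one block, and that block is neither $\{g\}$ nor $S$.

The leaf $g$ is absent from $d_n$ diagrams. It is a block by itself in $2d_n-d_{n-1}$ diagrams. It lies in two blocks in exactly two diagrams. Therefore
$$\tilde b_n=(d_{n+1}-1)+(d_{n+1}-3d_n+d_{n-1}-3).$$

### Attaching leaves to a spine

The diagram $\tilde C_{m+1}$ is a type $A$ spine $[1,m]$ with one long leaf at each end. The diagram $\tilde D_{m+3}$ is the same spine with two leaves at each end. We count smooth $w$ according to $x=w|[1,m]$.

Define the *left state* of $x$ as follows. It is $(0,0)$ if $1\notin S(x)$. Otherwise it is $(a,b)$, where $B=[1,b]$ is the block containing $1$, and $[1,a]$ is the part of $B$ that lies in no other block. The right state is defined symmetrically.

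The *reach* of an attached leaf in $S(w)$ is the largest number of spine vertices in a block containing it. By axiom 3, the blocks containing $1$ form a chain whose spine parts first increase and then decrease. Each leaf of positive reach at this end occupies an interval of that chain.

For $b\ge1$, a single attached leaf has the following possibilities.

- It is absent.
- It has reach $b$, and so merges with $B$.
- It has reach $i<b$, and lies above or below $B$.

All other blocks of $x$ touching $B$ lie on one side of $B$, and on that side axiom 4 requires $i<a$. This gives $2+a+b$ possibilities. For $b=0$ there are two.

Attaching a simple leaf therefore acts on functions of the state by
$$(\mathsf T\phi)(a,b)=\phi(0,0)+\phi(a+1,b+1)+\sum_{i=1}^a\phi(1,i)+\sum_{i=1}^b\phi(1,i).$$

We use the following functions, where square brackets denote indicators:
$$\sigma=a+b,\quad\tau=\tbinom{a+1}2+\tbinom{b+1}2,\quad\delta=[b=0],\quad\epsilon=[a=b\ge1],\quad\eta=(b-1)\epsilon.$$

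**One long leaf.** By (4), only the merged block admits exceptional labels. There are $a$ of them if $a<b$, and $2b-1$ if $a=b\ge1$. So the number of extensions is
$$C=2+\sigma+a+\eta.$$

**Two leaves.** A further choice arises only when both reaches are positive and the leaves are not on opposite sides.

- Equal reaches give three choices: one block, or two blocks in either order.
- Unequal reaches give two choices: the shorter block does or does not contain the other leaf.

For $b\ge1$ the total is $(2+\sigma)^2+2+(a-1)(a+2)+(b-1)(b+2)$. For $b=0$ it is $4$. So the number of extensions is
$$D=2+3\sigma+4\tau+2ab+2\delta.$$

If $x\ne u_{[1,m]}$, then extending at one end does not change the choices at the other end. In that case the two counts multiply.

### The case $x=u_{[1,m]}$

Put $N=m-1$, and call a leaf *central* if it has reach $m$. Suppose two noncentral leaves at opposite ends lie on the same side, with reaches $i$ and $j$. Then axiom 4 requires $i+j\le N$.

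Record the largest noncentral reaches above and below as exponents of $y_1$ and $y_2$. Put $Y_k=\sum_{i=1}^Ny_k^i$. For a polynomial $F$, let $\langle F\rangle$ be the sum of its coefficients with both exponents at most $N$.

**Type $\tilde C$.** Separating the cases of zero, one and two central leaves gives
$$Z_C=\langle(3+Y_1+Y_2)^2\rangle+2\Big(6m+2\sum_{j=1}^N(1+m-j)\Big)+2=5N^2+29N+23.$$

**Type $\tilde D$.** The central leaves occupy intervals in a chain, so their arrangement is an interval order. There are $3$, $19$ and $207$ interval orders on two, three and four labelled points. The four-point antichain is excluded, since it gives the block $S$.

A central leaf can join a shorter block above only if it is maximal in this order. It can join one below only if it is minimal.

An end with no central leaf contributes
$$F=9+\sum_{i=1}^N(4i+5)(y_1^i+y_2^i)+2Y_1Y_2.$$
An end with one central leaf contributes
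$$F_{\mu\nu}=6+2(1+\mu)Y_1+2(1+\nu)Y_2,$$
where $\mu,\nu\in\{0,1\}$ record whether that leaf is maximal and whether it is minimal. An end with two central leaves contributes $1$.

A given point is maximal in $10$ of the $19$ orders on three points, and minimal in $10$. Hence
$$\begin{aligned}Z_D&=\langle F^2+2FF_{11}+6F+F_{11}^2+2F_{10}F_{01}\rangle+2(114+116N)+206\\&=785+\tfrac13(47N^4+446N^3+1660N^2+2989N).\end{aligned}$$

### Summation

For functions $\phi,\psi$ of the state, put
$$H(\phi,\psi)=\sum_{m\ge1}t^m\sum_{x\ne u_{[1,m]}}\phi(\text{left state of }x)\,\psi(\text{right state of }x),$$
where $x$ runs over smooth elements of type $A_m$. This form is symmetric. With $z=1/(1-t)$, we have $H(1,1)=A(t)-z$.

Build $x$ by attaching its leftmost vertex last. The right state can change only when the remaining element is a longest element. This gives $H(\phi,\psi)=tH(\mathsf T\phi,\psi)+tI(\phi,\psi)$, where
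$$I(\phi,\psi)=\sum_{m\ge0}t^m\Big(\phi(0,0)\psi(m,m)+2\sum_{i=1}^m\phi(1,i)\psi(m+1-i,m)\Big).$$
Suppose $\psi=(1-t\mathsf T)\Phi+\gamma$, with $\gamma$ independent of the state. Applying the recursion in each argument gives
$$H(\psi,\psi)=tI(\Phi,\psi)+\gamma\,tI(\Phi,1)+\gamma^2(A(t)-z).\tag{7}$$

Directly from the definition of $\mathsf T$,
$$\mathsf T1=2+\sigma,\qquad\mathsf T\delta=1,\qquad\mathsf Ta=a+1+\sigma,\qquad\mathsf T\epsilon=\epsilon+2-\delta,$$
$$\mathsf T\eta=\eta+\epsilon,\qquad\mathsf T\sigma=2+2\sigma+\tau,\qquad\mathsf T(ab)=ab+1+\sigma+\tau.$$
These identities show that $C$ and $D$ have the required form, with
$$\Phi_C=-\tfrac1t+z(a-1+\eta)+z^2t(\epsilon-t\delta),\qquad\gamma_C=z^2p_C/t,$$
$$\Phi_D=\tfrac{3t-4}{t^2}-\tfrac{4\sigma}t+2z(ab-\sigma)+2\delta,\qquad\gamma_D=zp_D/t^2.$$

For these functions, the summands of $I$ are polynomials in $m$ for $m\ge1$. Summing them gives
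$$\begin{aligned}
tI(\Phi_C,1)&=z^3(-1-t+2t^2+t^3),\\
tI(\Phi_C,C)&=z^4(-2-9t+10t^2+11t^3-5t^4-t^5),\\
t^2I(\Phi_D,1)&=z^3(-4+3t-10t^2-3t^3+2t^4),\\
t^2I(\Phi_D,D)&=z^5(-16-124t-58t^2-142t^3-68t^4+26t^5+10t^6-4t^7).
\end{aligned}$$

Finally,
$$\sum_{m\ge1}\tilde c_{m+1}t^m=H(C,C)+\sum_{m\ge1}Z_Ct^m,\qquad\sum_{m\ge1}\tilde d_{m+3}t^m=H(D,D)+\sum_{m\ge1}Z_Dt^m.$$
Substituting (7) gives the formulas of Theorem 4. ∎

As a check, attaching leaves at only one end reproduces the finite type numbers of [RS17]. These are $7,28,114,472,\dots$ in type $C$ and $22,108,490,2164,\dots$ in type $D$.
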